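\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\ca}{ca}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}

\title[Strong generation for module categories: a short proof]{A short proof of the strong generation criterion for module categories}
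\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of a theorem of Dey, Lank and Takahashi, which relates cohomology annihilators to strong generators of module categories and bounded derived categories over a commutative Noetherian ring. One Noetherian induction, run over a fixed ring, yields both the strong generator and the finiteness of Krull dimension. Only textbook results are assumed.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a criterion for the finitely generated modules over a commutative Noetherian ring $R$ to be built from one module in a bounded number of steps. Our aim is to prove the criterion in full, by a short argument that starts from the definitions.

Two kinds of generation are involved. Following Bondal and Van den Bergh \cite{BVdB}, an object of $D^b(\md R)$ is a \emph{strong generator} if every object arises from it by shifts, finite sums, summands and a bounded number of cones. Following Iyengar and Takahashi \cite{IT16}, a module having $R$ as a summand is a \emph{strong generator} for $\md R$ if all syzygies of some fixed order arise from it by finite sums, summands and a bounded number of extensions. Precise definitions are in \S\ref{sec:generation}.

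Both notions are tied to the cohomology annihilator $\ca(R)$, the ideal of elements that kill all $\Ext$ modules of large degree. Iyengar and Takahashi \cite[\S5]{IT16} constructed a strong generator for $\md R$ when $\dim R$ is finite and the rings $R/\p$ have nonzero cohomology annihilators in a common degree. Elagin and Lunts \cite{EL} showed that $\ca(R)\neq0$ for a domain whose bounded derived category has a strong generator. Dey, Lank and Takahashi then obtained the following, which is the main theorem of \cite{DLT}.

\begin{introthm}\label{thm:main}
Let $R$ be a Noetherian ring. These three statements are equivalent:
\begin{enumerate}
\item for all primes $\p$ of $R$, the ideal $\ca(R/\p)$ is nonzero;
\item for all primes $\p$ of $R$, the category $\md R/\p$ has a strong generator;
\item for all primes $\p$ of $R$, the category $D^b(\md R/\p)$ has a strong generator.
\end{enumerate}
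When they hold, $\dim R<\infty$, and for each ideal $I$ of $R$ the categories $\md R/I$ and $D^b(\md R/I)$ have strong generators.
\end{introthm}

By Aoki's theorem \cite{Aoki}, condition (3) holds for quasi-excellent rings of finite Krull dimension. This is how \cite{DLT} answers \cite[Question 5.5]{IT16}.

The proof in \cite{DLT} constructs a strong generator over each quotient ring. It transfers these between rings using two change-of-rings results for syzygies \cite[Proposition 5.3, Lemma 5.6]{DT}, and assembles them along a prime filtration of $R$. The implication $(3)\Rightarrow(1)$ is quoted from \cite{EL}. The finiteness of $\dim R$ is deduced from a lower bound for Rouquier dimension \cite[Corollary 6.6]{AT}; see \cite{DLMO,Mifune} for later results in that direction.

We keep the cycle of implications and the use of Noetherian induction from \cite{DLT}, and simplify the argument in three ways.
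\begin{itemize}
\item The induction proves a statement about $\md R/I$ \emph{as a class of $R$-modules}. So there is no generator to transfer between rings, and no prime filtration is needed.
\item A module whose $\Ext^1$ is killed by a nonzerodivisor $a$ is a summand of an extension of a module killed by $a$ by a free module (Lemma~\ref{lem:pullback}). This replaces the reduction of resolutions modulo $a$.
\item The element $a$ that drives the induction also bounds the heights of the primes not containing it. So the same induction bounds the Krull dimension, with no reference to Rouquier dimension.
\end{itemize}
We also prove directly what we need of the Elagin--Lunts theorem. Apart from basic homological algebra, the only result used without proof is the Auslander--Buchsbaum--Serre theorem. Remark~\ref{rmk:credit} records the origins of the individual steps.

\begin{notation}
Rings are commutative and Noetherian, and modules are finitely generated. We write $\md R$ for the category of $R$-modules and $D^b(\md R)$ for its bounded derived category. For an ideal $I$, we identify $\md R/I$ with the class of $R$-modules killed by $I$. The zero ring has Krull dimension $-1$.
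\end{notation}

\section{Generation}\label{sec:generation}

Here we set up the two notions of generation, following \cite{BVdB,DT,IT16}, and prove one formal lemma about each. Fix a ring $R$.

\subsection{Thick subcategories in \texorpdfstring{$D^b(\md R)$}{the derived category}}

\begin{definition}
Let $G\in D^b(\md R)$. Put $\thick^0(G)=\{0\}$, and let $\thick^1(G)$ consist of the summands of finite direct sums of shifts of $G$. For $n\geq2$, let $\thick^n(G)$ consist of the summands of objects $X$ lying in a triangle
\[
X'\to X\to X''\to X'[1]
\]
with $X'\in\thick^{n-1}(G)$ and $X''\in\thick^1(G)$. We call $G$ a \textbf{strong generator} if $\thick^n(G)=D^b(\md R)$ for some $n$.
\end{definition}

Each $\thick^n(G)$ is closed under shifts, finite sums and summands. By the octahedral axiom, the middle term of a triangle with outer terms in $\thick^m(G)$ and $\thick^n(G)$ lies in $\thick^{m+n}(G)$; see \cite[\S2.2]{BVdB}. Hence $H\in\thick^m(G)$ implies $\thick^n(H)\subseteq\thick^{mn}(G)$.

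\begin{lemma}\label{lem:cycles}
The category $D^b(\md R)$ has a strong generator if and only if $\md R\subseteq\thick^n(G)$ for some module $G$ and some $n\geq1$.
\end{lemma}

\begin{proof}
Let $X$ be a bounded complex and $Z$ its subcomplex of cycles. In the triangle $Z\to X\to X/Z\to Z[1]$, the complexes $Z$ and $X/Z$ have zero differential, so they are finite sums of shifts of modules. Thus $\md R\subseteq\thick^n(G)$ implies $D^b(\md R)=\thick^{2n}(G)$. Conversely, suppose $X$ is a strong generator, and let $G$ be the direct sum of the components of $Z$ and $X/Z$. Then $X\in\thick^2(G)$, so the module $G$ is a strong generator of $D^b(\md R)$ too.
\end{proof}

\subsection{Strong generation in \texorpdfstring{$\md R$}{the module category}}

We write $\Omega^s_R(M)$ for an $s$-th syzygy of $M$ in a resolution by finitely generated projective modules.

\begin{definition}
Let $G\in\md R$, let $n\geq 1$, and let $\X,\Y$ be classes of $R$-modules.
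\begin{enumerate}
\item $\add G$ consists of the summands of finite direct sums of copies of $G$.
\item $|G|_n$ consists of the summands of modules $Z$ that have a filtration $0=Z_0\subseteq\dots\subseteq Z_n=Z$ with all $Z_i/Z_{i-1}$ in $\add G$.
\item $\X\star\Y$ consists of the summands of modules $E$ that lie in an exact sequence $0\to X\to E\to Y\to0$ with $X\in\X$ and $Y\in\Y$.
\item $G$ is a \textbf{strong generator} for $\md R$ if $R$ is a summand of $G$ and there are $s,n$ such that $\Omega_R^s(M)\in|G|_n$ for all $M\in\md R$.
\end{enumerate}
\end{definition}

Adding complementary summands to the ends of an extension and concatenating filtrations gives
\begin{equation}\label{eq:star}
|G|_m\star|H|_n\subseteq|G\oplus H|_{m+n}.
\end{equation}
For the same reason, $|G|_n$ agrees with the recursively defined class in \cite{DLT}. If $R$ is a summand of $G$, then $|G|_n$ is closed under adding and removing projective summands. In that case Schanuel's lemma shows that the condition $\Omega_R^s(M)\in|G|_n$ does not depend on the choice of syzygy.

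\begin{definition}
A class $\X$ of $R$-modules is \textbf{controlled} if for each sufficiently large $s$ there are an integer $n\geq1$ and an $R$-module $G$, having $R$ as a summand, such that $\Omega^s_R(M)\in|G|_n$ for all $M\in\X$.
\end{definition}

Subclasses of controlled classes are controlled. If $\md R$ is controlled, then it has a strong generator.

\begin{lemma}\label{lem:controlled}
Let $\X$ and $\Y$ be classes of $R$-modules.
\begin{enumerate}
\item For every $G\in\md R$, the class $\add G$ is controlled.
\item If $\X$ and $\Y$ are controlled, then so is $\X\star\Y$.
\item If $\Y$ is controlled and each module in $\X$ has a first syzygy in $\Y$, then $\X$ is controlled.
\end{enumerate}
\end{lemma}

\begin{proof}
Syzygies can be chosen compatibly with finite direct sums. So the $s$-th syzygies of modules in $\add G$ lie in $|R\oplus\Omega_R^s(G)|_1$, which proves (1).

For (2), let $s$ be large, and let $|G|_m$ and $|H|_n$ be classes as in the definition for $\X$ and $\Y$. Given an exact sequence $0\to X\to E\to Y\to0$ with $X\in\X$ and $Y\in\Y$, the horseshoe lemma provides an exact sequence
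\[
0\to\Omega_R^s(X)\to\Omega_R^s(E)\to\Omega_R^s(Y)\to0.
\]
By \eqref{eq:star}, the $s$-th syzygies of $E$, and hence those of its summands, lie in $|G\oplus H|_{m+n}$.

Finally, (3) holds because $\Omega_R^{s+1}(M)=\Omega_R^s(\Omega_R^1(M))$.
\end{proof}

\section{Proofs}

We first pass from cohomology annihilators to generators, and then in the opposite direction.

\begin{definition}[{\cite[Definition 2.1]{IT16}}]
For a ring $A$, let $\ca^n(A)$ be the ideal of elements that kill $\Ext^i_A(M,N)$ for all $i\geq n$ and all $M,N\in\md A$. The \textbf{cohomology annihilator} is the ascending union $\ca(A)=\bigcup_{n\geq0}\ca^n(A)$.
\end{definition}

For $n\geq1$ it suffices to test $i=n$, by dimension shifting.

\begin{lemma}\label{lem:pullback}
Let $a$ be a nonzerodivisor of a ring $A$, and let $M$ be an $A$-module with $a\Ext^1_A(M,N)=0$ for all $N\in\md A$. Then $M\in(\add A)\star(\md A/aA)$.
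\end{lemma}

\begin{proof}
Choose an exact sequence $0\to K\to F\xrightarrow{\pi}M\to0$ with $F$ free. Its pullback along $a\colon M\to M$ has middle term
\[
E=\{(x,m)\in F\oplus M\mid \pi(x)=am\}.
\]
The pullback splits because $a\Ext_A^1(M,K)=0$, so $M$ is a summand of $E$. The map
\[
\varphi\colon F\to E,\qquad \varphi(x)=(ax,\pi(x)),
\]
is injective since $a$ is a nonzerodivisor. Its cokernel is killed by $a$, since $a(x,m)=\varphi(x)$ for every $(x,m)\in E$.
\end{proof}

We use the Auslander--Buchsbaum--Serre theorem in the following form \cite[\S19, Lemma 1 and Theorem 19.2]{Mat}: \emph{if $S$ is a local ring with residue field $k$ and $\Ext_S^{s+1}(k,k)=0$ for some $s\geq0$, then $S$ is regular of dimension at most $s$.}

\begin{proposition}\label{prop:induction}
Assume that $\ca(R/\p)\neq0$ for all primes $\p$ of $R$. Then for each ideal $I$, the class of $R$-modules $\md R/I$ is controlled and $\dim R/I<\infty$.
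\end{proposition}

\begin{proof}
By Noetherian induction, we may assume both assertions for all ideals strictly containing $I$. They are trivial for $I=R$, so let $I$ be proper and put $A=R/I$.

\smallskip
\emph{Case 1: $A$ is not a domain.} Choose nonzero $a,b\in A$ with $ab=0$. For $M\in\md A$, the exact sequence $0\to aM\to M\to M/aM\to0$ shows that
\[
\md A\subseteq(\md A/bA)\star(\md A/aA).
\]
So $\md A$ is controlled, by the induction hypothesis and Lemma~\ref{lem:controlled}(2). Every prime of $A$ contains $a$ or $b$, so $\dim A=\max\{\dim A/aA,\dim A/bA\}<\infty$.

\smallskip
\emph{Case 2: $A$ is a domain.} Choose $s\geq0$ and a nonzero $a\in\ca^{s+1}(A)$. The induction hypothesis applies to $A/aA$, which may be the zero ring. For $j\geq0$ put
\[
\X_j=\{M\in\md A\mid a\Ext_A^{j+1}(M,N)=0\text{ for all }N\in\md A\}.
\]
Since $\X_s=\md A$, the first assertion follows once each $\X_j$ is known to be controlled as a class of $R$-modules.

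Lemma~\ref{lem:pullback} gives $\X_0\subseteq(\add A)\star(\md A/aA)$, so $\X_0$ is controlled by Lemma~\ref{lem:controlled}(1),(2). Now let $j\geq1$, assume that $\X_{j-1}$ is controlled, and take $M\in\X_j$. The kernel $L$ of a surjection $A^{\oplus r}\to M$ lies in $\X_{j-1}$, by dimension shifting. The kernel $K$ of the composite $R^{\oplus r}\to A^{\oplus r}\to M$ is a first syzygy of $M$ over $R$, and there is an exact sequence
\[
0\to I^{\oplus r}\to K\to L\to0.
\]
Thus $K\in(\add I)\star\X_{j-1}$, and Lemma~\ref{lem:controlled} shows that $\X_j$ is controlled.

It remains to bound $\dim A$. Let $\q$ be a prime of $A$ with $a\notin\q$, and let $k$ be the residue field of $A_\q$. Localizing $a\Ext_A^{s+1}(A/\q,A/\q)=0$ gives $\Ext^{s+1}_{A_\q}(k,k)=0$, so $\q$ has height at most $s$. Hence in any chain of primes of $A$, at most $s+1$ members do not contain $a$. The others give a chain of primes of $A/aA$. Therefore $\dim A\leq s+1+\dim A/aA<\infty$.
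\end{proof}

The next lemma is a form of the theorem of Elagin and Lunts \cite{EL}.

\begin{lemma}\label{lem:ghost}
Let $A$ be a domain. If $\md A\subseteq\thick^n(G)$ for some $A$-module $G$ and some $n\geq1$, then $\ca^n(A)\neq0$.
\end{lemma}

\begin{proof}
Choose an exact sequence $0\to K\to F\to G\to0$ with $F$ free. It splits over the fraction field of $A$, so its class in $\Ext^1_A(G,K)$ is killed by some $a\neq0$. Then $a\colon G\to G$ factors through $F$, so $a$ kills $\Hom(G[i],N[j])=\Ext_A^{j-i}(G,N)$ for all modules $N$ and all $i\neq j$. It follows that
\begin{equation}\label{eq:ghost}
a\delta g=0\quad\text{for all}\quad Y\xrightarrow{\ g\ }L[j]\xrightarrow{\ \delta\ }N[j+1]\quad\text{with }Y\in\thick^1(G),\ L,N\in\md A.
\end{equation}
Indeed, it suffices to treat $Y=G[i]$. Then $a$ kills $g$ if $i\neq j$, and it kills $\delta g$ if $i=j$.

We show by induction on $t\geq0$ that
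\[
a^t\xi f=0\quad\text{for all}\quad X\xrightarrow{\ f\ }M\xrightarrow{\ \xi\ }N[t]\quad\text{with }X\in\thick^t(G),\ M,N\in\md A.
\]
For $t=0$ we have $X=0$. Let $t\geq1$. The assertion passes to summands of $X$, so we may assume there is a triangle $X'\xrightarrow{u}X\xrightarrow{v}X''\to X'[1]$ with $X'\in\thick^{t-1}(G)$ and $X''\in\thick^1(G)$. By dimension shifting, $\xi$ factors as
\[
M\xrightarrow{\ \eta\ }L[t-1]\xrightarrow{\ \delta\ }N[t],\qquad L=\Omega_A^{t-1}(M).
\]
The induction hypothesis gives $a^{t-1}\eta fu=0$, so $a^{t-1}\eta f=gv$ for some $g\colon X''\to L[t-1]$. Hence $a^t\xi f=a\delta gv=0$ by \eqref{eq:ghost}.

Taking $t=n$, $X=M$ and $f=\operatorname{id}_M$ gives $0\neq a^n\in\ca^n(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $A$ be any ring such that $\md A$ has a strong generator $G$, with parameters $s$ and $n$. For each module $M$ we have $\Omega_A^s(M)\in|G|_n\subseteq\thick^n(G)$. The exact sequences $0\to\Omega_A^{i+1}(M)\to P_i\to\Omega_A^i(M)\to0$ for $0\leq i<s$, with $P_i\in\add A\subseteq\add G$, then give $M\in\thick^{n+s}(G)$. By Lemma~\ref{lem:cycles}, the category $D^b(\md A)$ has a strong generator. In particular, $(2)\Rightarrow(3)$.

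The implication $(3)\Rightarrow(1)$ follows from Lemmas~\ref{lem:cycles} and~\ref{lem:ghost}, applied to $R/\p$.

Assume (1), and let $I$ be any ideal of $R$. The ring $R/I$ also satisfies (1). Applying Proposition~\ref{prop:induction} to this ring and its zero ideal shows that $\md R/I$ has a strong generator and that $\dim R/I<\infty$. By the first paragraph, $D^b(\md R/I)$ has a strong generator as well. This proves (2) and the final assertions.
\end{proof}

\begin{remark}\label{rmk:credit}
The strategy of cutting down by a cohomology annihilator is due to Iyengar and Takahashi \cite[Theorem 5.1]{IT16}. It is combined with Noetherian induction in \cite{DLT}; see \cite{IT19} for a similar induction for classical generators. The other steps have the following sources.
\begin{enumerate}
\item The split pullback in Lemma~\ref{lem:pullback} is that of \cite[Remark 2.12]{IT16}. There it is used through the projection $E\to F$, which relates $M$ to a syzygy of $M/aM$. We use the map $F\to E$ instead. A decomposition of the same shape for derived categories appears in \cite{IT14}.
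\item In Proposition~\ref{prop:induction}, Case 1 is the familiar argument that a maximal counterexample is prime; compare \cite{LR}. The sequence $0\to I^{\oplus r}\to K\to L\to0$ also underlies \cite[Proposition 5.3]{DT}. The regularity of $A_\q$ for $a\notin\q$ is observed in \cite[Lemma 2.10]{IT16}.
\item Lemma~\ref{lem:cycles} and the passage from $\md A$ to $D^b(\md A)$ are standard; compare \cite[Corollary 4.6, Lemma 7.1]{IT16}.
\item Elagin and Lunts use their theory of $f$-approximations, and obtain $\ca^{r+1}(A)\neq0$ where $r$ is the Rouquier dimension of $D^b(\md A)$. Theorem~\ref{thm:main} does not need this degree. The proof of Lemma~\ref{lem:ghost} is the usual proof of the ghost lemma \cite{Kelly}, \cite[Lemma 4.11]{Rouquier}, with one factor of $a$ inserted at each step.
\end{enumerate}
\end{remark}

\end{document}
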